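\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{stat}[thm]{Statement}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}{Example}
\newtheorem{que}{Question}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\G{{\mathcal G}}
\def\cE{{\mathcal E}}
\def\1{{\mathbf 1}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\PGL}{PGL}

\title{Destruction of CF-normality by finite automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real number is CF-normal if its partial quotients are generic for the Gauss measure. Rational M\"obius maps preserve CF-normality (Vandehey) and are computed by finite transducers acting on $LR$-expansions (Raney). We prove a converse: if a finite transducer sends even one CF-normal number to a CF-normal number, then, after reading finitely many letters of that input, it is computing a rational M\"obius map. We also show that Agafonov's selection theorem fails completely for continued fractions. A subsequence selected from a CF-normal sequence by a finite automaton is CF-normal only if all but finitely many digits are selected. Versions of this hold for automata with deterministic advice and, almost everywhere, for arbitrary place selections. The proofs adapt an argument of Abrams and Downarowicz based on joinings and convex combinations.
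\end{abstract}

\maketitle

\section{Introduction}

A sequence of digits in base $b$ is \emph{normal} if each block of length $k$ occurs in it with frequency $b^{-k}$. This property survives many simple manipulations. Wall~\cite{Wa} proved that it survives multiplication by a nonzero rational and passage to an arithmetic progression. Agafonov~\cite{Ag} proved that it survives selection by a finite automaton which decides whether to keep each digit before seeing it, and Kamae and Weiss~\cite{KW} extended this to further rules. All the operations of Wall and Agafonov have a finite-state character. The effect of general finite transducers on normality is studied in~\cite{BDT,CO}.

An irrational number is \emph{CF-normal} if each block occurs among its partial quotients with the frequency prescribed by the Gauss measure. The problem of determining which operations preserve CF-normality goes back to Mend\`es France, who asked about multiplication by rationals (see the account in~\cite{Va}, and \cite[Problem~10.56]{Bu}). The known answers point in opposite directions. The first is due to Vandehey~\cite{Va}.

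\begin{stat}\label{st1}
Rational M\"obius maps preserve CF-normality.
\end{stat}

The second is due to Heersink and Vandehey~\cite{HV} (see also~\cite{NPVV}). It says that the result is \emph{never} CF-normal.

\begin{stat}\label{st2}
Passage to an arithmetic progression of difference at least $2$ destroys CF-normality.
\end{stat}

Abrams and Downarowicz~\cite{AD} extended Statement~\ref{st2} to all deterministic sets of positions, apart from degenerate ones which they call superficial. In their theorem the positions are fixed before the number is read. The operations in Statements~\ref{st1} and~\ref{st2} are both performed by finite transducers, the first by the work of Raney~\cite{Ra}. One is led to ask:
\begin{enumerate}
\item Are rational M\"obius maps the only finite-state operations which preserve CF-normality?
\item When a finite-state operation fails, does it fail for some inputs or for all of them?
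\item Can an automaton which looks at the digits make a nontrivial selection that remains CF-normal?
\item Does unlimited memory help?
\end{enumerate}
Heersink and Vandehey point out that the counterparts of the selection theorems of Agafonov, Kamae and Weiss are mostly unknown outside integer bases. Seiller and Simonsen~\cite{SS} remark that finite-state selectors probably do not preserve CF-normality.

We answer the four questions. \emph{Each finite transducer, on each CF-normal input, either ends up computing a rational M\"obius map or produces a number which is not CF-normal} (Theorem~\ref{main1}). No regularity of the computed function is assumed: it may be discontinuous and infinite-to-one. The answer to the third question is negative (Theorem~\ref{main2}), and so is the answer to the fourth, for almost every input and up to superficial selections (Theorem~\ref{main3}).

The scheme of the proofs comes from~\cite{AD}. There the input is joined with the sequence that controls the operation, and an entropy argument decouples the two. A statistic of the output then becomes a convex combination of statistics of the input, and one finds a statistic which is extreme, so that only the trivial combination can reproduce it. In~\cite{AD} the extreme statistic is the frequency of a suitable block. That choice is not available when the control depends on the input, and indeed the theorem of~\cite{AD} on general measures does not extend to automata (Example~\ref{markov}). We use instead the law of the very large digits. The use of large digits to detect singularity is familiar from Guivarc'h and Le Jan~\cite{GL}. Here the output may have the correct leading term in its tail, and the obstruction lies in the lower order terms.

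\section{Preliminaries}

\subsection{The Gauss process}
We write $\lambda$ for the Gauss measure on $\N^\N$ and for its shift-invariant extension to $\N^\Z$. For $(a_n)\in\N^\Z$ put
\[
y_n=[0;a_{n-1},a_{n-2},\dots],\qquad u_n=[0;a_{n+1},a_{n+2},\dots],\qquad h_n=a_n+u_n+y_n .
\]
We call $h_n$ the \emph{height} of the $n$th digit. The following facts are classical (see \cite[Chapter~1]{IK}). Under $\lambda$, the triple $(y_0,a_0,u_0)$ has the law
\begin{equation}\label{gauss}
\frac{dy\,du}{\log 2\,(a+u+y)^2},\qquad a\in\N,\quad u,y\in(0,1).
\end{equation}
Thus, given $y_0=y$, the pair $(a_0,u_0)$ has the law $(1+y)(a+u+y)^{-2}\,du$, and $a_0=a$ with probability
\begin{equation}\label{g}
g(a|y)=\frac{1+y}{(a+y)(a+1+y)},\qquad \frac1{6a^2}\le g(a|y)\le\frac2{a^2}.
\end{equation}
In particular, $a_0$ has finite Shannon entropy. If $x=[0;a_1,a_2,\dots]$ is distributed by Lebesgue measure, then, given $a_1,\dots,a_{n-1}$, the probability that $a_n=a$ is $g(a\,|\,[0;a_{n-1},\dots,a_1])$.

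\subsection{Quasi-generated joinings}
Let $x$ be CF-normal with digits $(a_n)_{n\ge1}$, and let $(e_n)_{n\ge1}$ be a \emph{control sequence}, that is, a sequence in a finite set $\cE$. Extend both to $n\le0$ by constants, and let $\sigma$ be the shift. The measures $\frac1N\sum_{n=1}^N\delta_{\sigma^n(a,e)}$ on $(\N\times\cE)^\Z$ form a tight family, because their first marginals converge to $\lambda$. A weak limit $\xi$ along a sequence $(N_k)$ is called a \emph{quasi-generated joining}. It is shift-invariant and has first marginal $\lambda$. The averages along $(N_k)$ of a bounded measurable function converge to its integral whenever the function is continuous at $\xi$-almost every point.

We also use $a_n,e_n$ for the coordinate variables, and $\E$ for expectation under $\xi$. Put
\[
\G_n=\sigma\big((a_m)_{m<n},\,(e_m)_{m\le n}\big).
\]
A sequence over a finite alphabet is \emph{deterministic} if all shift-invariant measures that it quasi-generates have entropy zero.

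\subsection{Selection}
Fix sets $D_e\subset\N$, $e\in\cE$. A control sequence determines the set of selected positions
\[
S=\{n:a_n\in D_{e_n}\},
\]
and $x|_S$ denotes the sequence of selected digits. A finite sequence is never regarded as CF-normal. We consider three kinds of control.
\begin{itemize}
\item A \emph{finite automaton}: $e_n=q_n$, where $q_{n+1}=\delta(q_n,a_n)$, the states lie in a finite set $Q$, and $\delta:Q\times\N\to Q$ is arbitrary.
\item A \emph{finite automaton with deterministic advice}: $e_n=(q_n,d_n)$, where $(d_n)$ is deterministic and $q_{n+1}=\delta(q_n,d_n,a_n)$.
\item A \emph{place selection}: $e_n=f(a_1,\dots,a_{n-1})$, where $f$ is any function from finite blocks to $\cE$.
\end{itemize}
In the classical rules each $D_e$ is $\emptyset$ or $\N$. Our definition also lets the decision depend on the digit being selected. The set $S$ is \emph{superficial} if $\{n\in S:n+1\notin S\}$ has density zero. For infinite $S$ this is equivalent to the definition in~\cite{AD}.

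\subsection{Transducers}
Let $R(t)=t+1$ and $L(t)=t/(t+1)$. A finite word over $\{L,R\}$ acts by composition, and distinct words give distinct maps. For an infinite word $w$, the intervals $w_1\cdots w_n([0,\infty])$ shrink to a point $\val w\in[0,\infty]$, and $\val(Uw)=U(\val w)$. An irrational $x=[a_0;a_1,a_2,\dots]>0$ is the value of exactly one word, its \emph{$LR$-expansion} $R^{a_0}L^{a_1}R^{a_2}\cdots$. So the digits of $x$ are the lengths of the \emph{runs} (maximal constant subwords). Exchanging the two letters replaces $\val w$ by $1/\val w$.

A \emph{transducer} $T$ consists of a finite set $Q$, an initial state, and maps
\[
\delta:Q\times\{L,R\}\to Q,\qquad \out:Q\times\{L,R\}\to\{L,R\}^*.
\]
Both maps extend to finite input words in the usual way. We write $T_q(w)$ for the output on an infinite word $w$ when starting in the state $q$. For irrational $x>0$, we let $T(x)$ be the value of the output on the $LR$-expansion of $x$, starting in the initial state. If that output is finite, $T(x)$ is undefined and counts as not CF-normal. The transducer \emph{preserves} (\emph{destroys}) CF-normality if $T(x)$ is (is not) CF-normal for every CF-normal $x>0$.

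\subsection{Known results}
The closest earlier results are the following.
\begin{itemize}
\item If $x$ is CF-normal and $M\in\PGL_2(\Q)$, then $M(x)$ is CF-normal (\cite[Theorem~1.1]{Va}).
\item M\"obius maps given by invertible matrices with nonnegative integer entries are computed by transducers (\cite{Ra}).
\item Analytic functions computed by finite transducers in sofic M\"obius number systems are M\"obius maps (\cite{KV}).
\item Non-superficial deterministic sets destroy CF-normality, while superficial sets of positive lower density preserve it (\cite{AD}).
\end{itemize}
Only the first is used in our proofs, and only for the easy half of Theorem~\ref{main1}. Finite-state betting on continued fractions is studied in~\cite{NPS}.

\section{Our results}

\subsection{M\"obius states}
We first describe the states which will be the exception in the main theorem.

\begin{defn}
A state $q$ is \emph{M\"obius} if there is $M\in\PGL_2(\Q)$ such that, for every infinite word $w$, the word $T_q(w)$ is infinite and $\val T_q(w)=M(\val w)$.
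\end{defn}

If $q$ is M\"obius, then so is $\delta(q,U)$ for each finite word $U$, with the map $\out(q,U)^{-1}MU$. The definition can be weakened in two ways at once. Below, ``almost every $w$'' refers to Lebesgue measure on the values.

\begin{prop}\label{ae}
Suppose that $M\in\PGL_2(\mathbb R)$ and that, for almost every $w$, the word $T_p(w)$ is infinite and has the value $M(\val w)$. Then the state $p$ is M\"obius.
\end{prop}

\begin{proof}
For a finite word $U$, the state $p'=\delta(p,U)$ satisfies the same hypothesis with the map
\begin{equation}\label{conj}
M_{p'}=\out(p,U)^{-1}MU .
\end{equation}
This map depends only on $p'$, since a M\"obius map is determined by its values almost everywhere. By continuity it sends $[0,\infty]$ into itself. By~\eqref{conj}, the pair $(\out(p,U),p')$ determines $U$. Hence the length of $\out(p,U)$ tends to infinity with the length of $U$.

If $w=Uw'$, then $M(\val w)=\out(p,U)(M_{p'}(\val w'))$ lies in the interval $\out(p,U)([0,\infty])$. Taking longer and longer prefixes $U$, we get $\val T_p(w)=M(\val w)$ for every $w$.

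A positive rational $z$ is the value of a word $UR^\infty$. Lengthening $U$, we may assume that $p'=\delta(p,U)$ satisfies $\delta(p',R^k)=p'$ for some $k\ge1$. By~\eqref{conj}, $M_{p'}R^kM_{p'}^{-1}=\out(p',R^k)$. This is a parabolic map with an integer matrix, so its fixed point $M_{p'}(\infty)$ lies in $\Q\cup\{\infty\}$. The same is then true of $M(z)=\out(p,U)(M_{p'}(\infty))$. As $z$ was arbitrary, $M\in\PGL_2(\Q)$.
\end{proof}

\subsection{Main results}
The first theorem concerns transducers.

\begin{thm}\label{main1}
Let $T$ be a transducer and let $x>0$ be CF-normal. Then $T(x)$ is CF-normal if and only if $T$ enters a M\"obius state while reading $x$.
\end{thm}

\begin{cor}\label{cor}
A transducer preserves CF-normality if and only if a M\"obius state can be reached from every reachable state. It destroys CF-normality if and only if no M\"obius state is reachable. In particular, a strongly connected transducer either computes a map from $\PGL_2(\Q)$ or destroys CF-normality.
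\end{cor}

Almost every number is CF-normal. So a function computed by a transducer without reachable M\"obius states is singular: it maps almost all of its domain into a null set.

The other two theorems concern selection.

\begin{thm}\label{main2}
Let $x$ be CF-normal. If $S$ is selected by a finite automaton, then $x|_S$ is CF-normal if and only if $S$ is cofinite. If $S$ is selected by a finite automaton with deterministic advice and is not superficial, then $x|_S$ is not CF-normal.
\end{thm}

For an automaton with one state, whose advice tells it which positions to select, this is the theorem of~\cite{AD} on continued fractions. It therefore also contains Statement~\ref{st2}.

\begin{thm}\label{main3}
Fix a place selection. For Lebesgue almost every $x$, if $x|_S$ is CF-normal, then $S$ is superficial.
\end{thm}

Superficial sets cannot be excluded, since those of positive lower density preserve CF-normality.

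\section{Selection rules and CF-normality}

We begin with selection, where the convex combination is easiest to see.

\subsection{Non-anticipating joinings}
In~\cite{AD} the control is independent of the input. We need only that it carries no information about the future beyond what the past digits give.

\begin{defn}
A joining $\xi$ is \emph{non-anticipating} if $\xi(a_0=a\mid\G_0)=g(a|y_0)$ for all $a\in\N$.
\end{defn}

Applying this at times $0,1,2,\dots$ shows that, given $\G_0$, the pair $(a_0,u_0)$ has the law
\begin{equation}\label{future}
(1+y_0)(a+u+y_0)^{-2}\,du .
\end{equation}

\begin{lem}\label{auto}
If the control is a finite automaton, possibly with deterministic advice, then for every CF-normal $x$ all quasi-generated joinings are non-anticipating.
\end{lem}

\begin{proof}
Under $\xi$, the state $q_1$ is a function of $(q_0,d_0,a_0)$. Since the advice has entropy zero, $d_1$ is a function of $(d_m)_{m\le0}$. So the process $(a_n,e_{n+1})_{n\in\Z}$ has entropy $H(a_0,e_1\mid\G_0)=H(a_0\mid\G_0)$. The Gauss process is a factor of it, whence
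\[
H(a_0\mid\G_0)\ge H(a_0\mid a_{-1},a_{-2},\dots).
\]
The opposite inequality is automatic, and both sides are finite. Equality means that $a_0$ is conditionally independent of $\G_0$ given $(a_m)_{m<0}$.
\end{proof}

The next lemma is the usual martingale argument against gambling systems.

\begin{lem}\label{mises}
If the control is a place selection, then for Lebesgue almost every $x$ all quasi-generated joinings are non-anticipating.
\end{lem}

\begin{proof}
Let $\varphi$ be the indicator of a cylinder in $\G_0$ and let $a\in\N$. Under Lebesgue measure, the variables
\[
(\varphi\circ\sigma^n)\cdot\big(\1_{\{a_n=a\}}-g(a\,|\,[0;a_{n-1},\dots,a_1])\big)
\]
are bounded martingale differences. Almost surely their averages tend to zero for all of the countably many pairs $(\varphi,a)$. Since $y_n-[0;a_{n-1},\dots,a_1]\to0$ and $y_0$ is a continuous function, each quasi-generated joining satisfies $\E[\varphi\,\1_{\{a_0=a\}}]=\E[\varphi\,g(a|y_0)]$.
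\end{proof}

The following is a soft form of \cite[Theorem~3.1]{Va}.

\begin{lem}\label{terminal}
On a CF-normal input, a finite automaton eventually stays in a strongly connected set $C$ of states which is closed under all transitions. For every quasi-generated joining, every $q\in C$ and every block $B$, we have $\xi(q_0=q,\ (a_0,a_1,\dots)\text{ starts with }B)>0$.
\end{lem}

\begin{proof}
From each state some block leads into a closed strongly connected set. By concatenating such blocks we obtain one that works for all states, and it occurs in the input. This gives $C$. By Lemma~\ref{auto} and~\eqref{g}, a state of positive probability is followed by each block with positive probability. So the states of positive probability form a nonempty subset of $C$ closed under transitions, which must be $C$.
\end{proof}

\subsection{The convex combination}

\begin{prop}\label{select}
Let $x$ be CF-normal. Suppose that $x$ and the control quasi-generate a non-anticipating joining $\xi$ with $\xi(0\in S,\ 1\notin S)>0$. Then $x|_S$ is not CF-normal.
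\end{prop}

\begin{proof}
Suppose that it is, and put $\rho=\xi(0\in S)>0$. By recurrence, almost every point with $0\in S$ has $S$ unbounded in both directions. So the indicator of the event ``$0\in S$ and the selected digits around $0$ spell a given block'' is continuous almost everywhere. Comparing frequencies, we see that, conditionally on $0\in S$, the two-sided sequence of selected digits has the law $\lambda$.

Let $y_n'$ be defined like $y_n$, using only the selected digits before position $n$ (put $y'_n=0$ if there are finitely many). It is $\G_n$-measurable. Let $\gamma$ be the law of $y_0$ under $\lambda$. For a continuous function $\varphi$ on $[0,1]$, we compute $\E[\varphi(y_0');\,a_0=a,\ 0\in S]$ in two ways: by non-anticipation, and from the law of the selected digits. This gives
\begin{equation}\label{mix}
\E\big[\varphi(y_0')\,g(a|y_0);\ a\in D_{e_0}\big]=\rho\int\varphi(t)\,g(a|t)\,d\gamma(t).
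\end{equation}

Choose $\cE'\subset\cE$ and an infinite set $J\subset\N$ such that $\{e:a\in D_e\}=\cE'$ for all $a\in J$. Along $J$, identity~\eqref{mix} represents $g(\cdot|t)$ as a positive mixture of the functions $g(\cdot|y)$. We show that the mixture is trivial. Uniformly in $y\in[0,1]$,
\[
g(a|y)=(1+y)\big(a^{-2}-(2y+1)a^{-3}+(3y^2+3y+1)a^{-4}\big)+O(a^{-5}).
\]
Letting $a\to\infty$ in $J$ and comparing coefficients, we obtain
\[
\E\big[\varphi(y_0')\,y_0^k(1+y_0);\ e_0\in\cE'\big]=\rho\int\varphi(t)\,t^k(1+t)\,d\gamma(t),\qquad k=0,1,2.
\]
With $\varphi(t)=t^{2-k}$, the right side does not depend on $k$. Therefore
\[
\E\big[(y_0-y_0')^2(1+y_0);\ e_0\in\cE'\big]=0 .
\]
So, almost surely, $y_n=y_n'$ whenever $e_n\in\cE'$.

Take a typical point with $0\in S$ and $1\notin S$. Its selected digits are typical for $\lambda$, so they include elements of $J$ at some positions $n<0$ and $n'>1$. Then $e_n,e_{n'}\in\cE'$. Let $Z$ be the left-infinite sequence $(\dots,a_{n-2},a_{n-1})$, let $U=(a_n,\dots,a_{n'-1})$, and let $U'$ consist of the selected digits of $U$. The equalities $y_n=y_n'$ and $y_{n'}=y'_{n'}$ give $ZU=ZU'$. Since $U'$ is shorter than $U$, the sequence $Z$ is periodic. This has probability zero, a contradiction.
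\end{proof}

\begin{proof}[Proof of Theorems~\ref{main2} and~\ref{main3}]
If $S$ is not superficial, some quasi-generated joining satisfies $\xi(0\in S,\ 1\notin S)>0$. Proposition~\ref{select}, together with Lemma~\ref{auto} or Lemma~\ref{mises}, gives the second assertion of Theorem~\ref{main2} and Theorem~\ref{main3}.

Now consider an automaton without advice. The cases of finite and cofinite $S$ are trivial. Otherwise, the set $C$ of Lemma~\ref{terminal} carries both a selecting and a non-selecting transition. By strong connectivity, on some path in $C$ a selecting transition is immediately followed by a non-selecting one. Lemma~\ref{terminal} gives $\xi(0\in S,\ 1\notin S)>0$, and Proposition~\ref{select} applies.
\end{proof}

\section{Transducers and CF-normality}\label{sec:T}

A transducer can also rescale a large digit, break it into many small ones, or add it to another digit. We rule out the last two possibilities first. After that a convex combination forces the heights of large digits to be rescaled exactly, and this yields a M\"obius state.

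\subsection{Reading one digit at a time}
Let $P=(\#Q)!$, so that $\delta(q,s^{2P})=\delta(q,s^P)$ for each state $q$ and letter $s$. A \emph{phase} is a pair $e=(q,s)$; it means that $T$ is in the state $q$ and is about to read a run of the letter $s$. The digit $a$ takes $e$ to the phase $(\delta(q,s^a),\bar s)$, where $\bar s$ is the other letter, and emits $\out(q,s^a)$. Thus the phases form a finite automaton over $\N$.

Put $v_e=\out(\delta(q,s^P),s^P)$. For $2P\le r<3P$ and $j\ge0$ we have
\begin{equation}\label{pump}
\out(q,s^{r+jP})=\out(q,s^P)\;v_e^{\,j+1}\;\out(\delta(q,s^P),s^{r-2P}),
\end{equation}
and the next phase does not depend on $j$. We call $e$ \emph{silent} if $v_e$ is empty, \emph{mixed} if $v_e$ contains both letters, and \emph{linear} otherwise. For a linear phase, $v_e$ is a power of one letter, and we put $\alpha_e=|v_e|/P>0$.

\emph{Until the end of Section~\ref{sec:heights} we assume that $x$ and $T(x)$ are both CF-normal.} Let $e_n$ be the phase in which the digit $a_n$ is read, and let $W_n$ be the word emitted at this step. After discarding finitely many steps, we may assume that all $e_n$ lie in the set $C$ given by Lemma~\ref{terminal}. Fix a joining $\xi$ quasi-generated along $(N_k)$. It is non-anticipating by Lemma~\ref{auto}. The letter $K$ denotes a sufficiently large constant depending only on $T$. In particular $|W_n|\le Ka_n$.

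\begin{lem}\label{nomixed}
There is no mixed phase in $C$.
\end{lem}

\begin{proof}
Suppose that $e\in C$ is mixed. By~\eqref{g} and Lemma~\ref{terminal}, $\E[a_0;\,e_0=e]=\infty$. By truncation, $N_k^{-1}\sum_{n\le N_k,\ e_n=e}a_n\to\infty$. Each copy of $v_e$ contains a change of letter, so the number of runs in $W_1\cdots W_{N_k}$, divided by $N_k$, tends to infinity.

On the other hand, by~\eqref{pump}, each $W_n$ either has at most $K$ runs or has all its runs of length at most $K$. At most $N_k$ runs of $W_1\cdots W_{N_k}$ meet more than one of the words $W_n$. So only $O(N_k)$ runs are longer than $K$. Hence the digits greater than $K$ have lower frequency zero in $T(x)$, contrary to CF-normality.
\end{proof}

It follows that each $W_n$ has at most $K$ runs. If $e_n$ is linear and $a_n\ge2P$, we call the constant subword $v_{e_n}^{j+1}$ in~\eqref{pump} the \emph{core} of step $n$. Other steps have no core. Each $W_n$ has at most $K$ letters outside its core.

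\subsection{The output process}
Since $T(x)$ is irrational, some path in $C$ emits both letters. By strong connectivity, such a path starts at every phase in $C$, and we may take these finitely many paths to have the same length. By~\eqref{g} and non-anticipation, there is $\beta<1$ such that
\begin{equation}\label{geom}
\xi\big(W_0W_1\cdots W_{k-1}\text{ does not contain both letters}\mid\G_0\big)=O(\beta^k)
\end{equation}
uniformly. So, almost surely, the word $\cdots W_{-1}W_0W_1\cdots$ has infinitely many runs in both directions. We call them \emph{output runs}. For an output run $I$, let $b(I)=(b_i)_{i\in\Z}$ be the sequence of lengths of all output runs, indexed so that $b_0=|I|$. Put
\[
h(I)=b_0+[0;b_1,b_2,\dots]+[0;b_{-1},b_{-2},\dots].
\]

Let $\rho\in(0,\infty)$ be the expected number of output runs beginning in $W_0$. For every bounded measurable $F$ on $\N^\Z$,
\begin{equation}\label{palm}
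\E\sum_{I\text{ begins in }W_0}F(b(I))=\rho\int F\,d\lambda .
\end{equation}
Indeed, if $F$ is the indicator of a cylinder, the sum is bounded and is locally constant at almost every point. Its averages along $(N_k)$ therefore converge to the left side. For $F=1$ this says that the first $N_k$ steps produce $(\rho+o(1))N_k$ digits of $T(x)$. Normality of $T(x)$ now gives~\eqref{palm} for cylinders, and the general case follows.

By stationarity, the expected sum of a nonnegative quantity over the output runs attached to step $0$ is the same for every shift-equivariant rule that attaches each output run to one step. We will use this freely.

\subsection{The law of a large digit}
Let $e\in C$ be linear and let $2P\le r<3P$. A point with $e_0=e$ and $a_0=r+jP$, $j\ge0$, is described by $j$ and by its \emph{environment}. The latter consists of the past $((a_n)_{n<0},(e_n)_{n\le0})$ and the number $u_0$. Changing $j$ changes the output only in the length of the core of step $0$. Put $z=r+u_0+y_0$, so that $h_0=z+jP$. By~\eqref{future}, on the set of points with given $e,r,j$,
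\begin{equation}\label{env}
d\xi=(z+jP)^{-2}\,dm_{e,r}.
\end{equation}
Here $m_{e,r}$ is a nonzero finite measure on environments which does not depend on $j$. It is the product of Lebesgue measure in $u_0$ and the law of the past, restricted to $\{e_0=e\}$ and weighted by $1+y_0$.

We call a function of small $t>0$ \emph{analytic} if it extends holomorphically to a neighborhood of~$0$. If $A$ and $B$ are analytic, then $A(t)\,t\log t+B(t)$ determines $A$. The next lemma is a form of the classical expansion of the Lerch function.

\begin{lem}\label{lerch}
Let $P,\alpha>0$ and let $m$ be a finite measure. Let $z\ge1$ be a bounded measurable function, and let $\theta$ be a real function with $\int e^{\varepsilon|\theta|}dm<\infty$ for some $\varepsilon>0$. Then
\[
\int\sum_{j\ge0}\frac{e^{-t(\alpha(z+jP)+\theta)}}{(z+jP)^2}\,dm=\frac\alpha P\Big(\int e^{-t\theta}dm\Big)\,t\log t+\text{an analytic function}.
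\]
\end{lem}

\begin{proof}
The function $f_z(\tau)=\sum_{j\ge0}(z+jP)^{-2}e^{-\tau(z+jP)}$, $\tau>0$, satisfies
\[
f_z''(\tau)=\frac{e^{-\tau z}}{1-e^{-\tau P}}.
\]
This differs from $1/(P\tau)$ by a function holomorphic in $|\tau|<\pi/P$ and bounded there uniformly in~$z$. Integrating twice from $\tau=1/P$, we see that $f_z(\tau)-P^{-1}\tau\log\tau$ has the same two properties. Put $\tau=\alpha t$, multiply by $e^{-t\theta}$ and integrate with respect to $m$.
\end{proof}

By~\eqref{gauss}, the lemma applies to $\lambda$ with $P=\alpha=1$, $z=1+u+y$ and $dm=du\,dy/\log2$. The choice $\theta=-u-y$ gives an expansion of $\int e^{-ta_0}d\lambda$. The choice $\theta=0$ gives
\begin{equation}\label{gaussheight}
\int e^{-th_0}\,d\lambda=\frac{t\log t}{\log2}+\text{an analytic function}.
\end{equation}

\begin{lem}\label{nomerge}
Almost surely, no output run contains the cores of two different steps.
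\end{lem}

\begin{proof}
Call the runs of the individual words $W_n$ \emph{pieces}. For a piece $\pi$, let $\pi^+$ be the number of letters to the right of $\pi$ in the output run containing it. Put $\psi(\ell)=1-e^{-t\ell}$. We have $\psi(\ell+\ell')=\psi(\ell)+\psi(\ell')-\psi(\ell)\psi(\ell')$, so for each output run $I$,
\[
\sum_{\pi\subset I}\psi(|\pi|)\psi(\pi^+)=\sum_{\pi\subset I}\psi(|\pi|)-\psi(|I|).
\]
By stationarity and~\eqref{palm},
\[
\Delta(t):=\E\sum_{\pi\subset W_0}\psi(|\pi|)\psi(\pi^+)=\E\sum_{\pi\subset W_0}\psi(|\pi|)-\rho\int\psi(a_0)\,d\lambda .
\]
The pieces which do not contain a core have bounded length, so they contribute an analytic function to the right side. The piece containing the core of step $0$ has length $\alpha_eh_0+\theta$, where $\theta$ is a bounded function of the environment. By~\eqref{env} and Lemma~\ref{lerch}, $\Delta(t)=A(t)\,t\log t+B(t)$ with $A,B$ analytic. As $\Delta(t)\to0$ when $t\to0$, this gives
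\begin{equation}\label{expand}
\Delta(t)=A(0)\,t\log t+B'(0)\,t+O(t^2|\log t|).
\end{equation}

Only the last piece $\pi$ of $W_0$ can have $\pi^+>0$. For it, $\psi(|\pi|)\le\psi(Ka_0)$ and
\[
\psi(\pi^+)\le\sum_{k\ge1}\psi(Ka_k)\,\1_{\{W_1\cdots W_{k-1}\text{ does not contain both letters}\}}.
\]
By~\eqref{g}, $\E[\psi(Ka_k)\mid\G_k]=O(t|\log t|)$. We condition successively on $\G_k$, $\G_1$ and $\G_0$, using~\eqref{geom} at the second stage, and obtain $\Delta(t)=O(t^2\log^2t)$. So the first two terms of~\eqref{expand} vanish, and in fact
\begin{equation}\label{small}
\Delta(t)=O(t^2|\log t|).
\end{equation}

Suppose that the lemma fails. Then there are a phase $e\in C$, an integer $k\ge1$, digits $c_1,\dots,c_{k-1}$ and integers $r,r'\in[2P,3P)$ such that the cores of steps $0$ and $k$ lie in one output run on the event
\[
e_0=e,\qquad(a_0,a_1,\dots,a_k)=(r+jP,c_1,\dots,c_{k-1},r'+j'P).
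\]
If this holds for one pair $j,j'\ge0$, then by~\eqref{pump} it holds for all such pairs. These events are disjoint, and by~\eqref{g} their probabilities are at least a positive constant times $(j+1)^{-2}(j'+1)^{-2}$. On each of them the last piece $\pi$ of $W_0$ has $|\pi|\ge j+1$ and $\pi^+\ge j'+1$. Hence, for some $c,c'>0$ and all small $t$,
\[
\Delta(t)\ge c\Big(\sum_{j\ge1}\frac{\psi(j)}{j^2}\Big)^2\ge c'\,t^2\log^2t .
\]
This contradicts~\eqref{small}.
\end{proof}

\subsection{The convex combination}\label{sec:heights}

\begin{prop}\label{heights}
The set $C$ contains a linear phase. Almost surely, if step $0$ has a core and $I$ is the output run containing it, then $h(I)=\alpha_{e_0}h_0$.
\end{prop}

\begin{proof}
Fix $e$ and $r$ as in~\eqref{env}. Raising $j$ by one adds $P$ to $h_0$, adds $\alpha_eP$ to $|I|$, and leaves all other output runs unchanged. Therefore
\[
\theta=h(I)-\alpha_eh_0
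\]
is a function of the environment.

Let $N$ be the least positive integer such that each of $W_1\cdots W_N$ and $W_{-N}\cdots W_{-1}$ contains both letters. By~\eqref{geom} and stationarity, $N$ has an exponential moment. An output run meeting $W_0$ has at most $K(2N+1)$ letters outside cores. By Lemma~\ref{nomerge}, it follows that $|\theta|=O(N)$ on the set $\{j=0\}$, where $\xi$ is comparable to $m_{e,r}$. So $\theta$ has an exponential moment with respect to $m_{e,r}$. Likewise, $h(I')=O(N)$ for every output run $I'$ which meets $W_0$ and contains no core.

Attach an output run which contains a core to the step of that core; this step is unique by Lemma~\ref{nomerge}. Attach every other output run to the step in which it begins. By~\eqref{palm} and~\eqref{env},
\[
\rho\int e^{-th_0}d\lambda=\E\sum_{I'}e^{-th(I')}+\sum_{e,r}\int\sum_{j\ge0}\frac{e^{-t(\alpha_e(z+jP)+\theta)}}{(z+jP)^2}\,dm_{e,r}.
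\]
Here $I'$ ranges over the at most $K$ output runs which begin in $W_0$ and contain no core, $e$ over the linear phases in $C$, and $r$ over $[2P,3P)$. The first term on the right is analytic, because $h(I')=O(N)$. We compare the coefficients of $t\log t$, using~\eqref{gaussheight} and Lemma~\ref{lerch}, and find that
\begin{equation}\label{convex}
\sum_{e,r}\frac{\alpha_e}P\int e^{-t\theta}\,dm_{e,r}=\frac\rho{\log2}
\end{equation}
for all small $t$. In particular the sum is not empty.

After normalization, \eqref{convex} says that a convex combination of the functions $t\mapsto e^{-t\theta}$ is constant. Each of them is strictly convex unless $\theta=0$. Explicitly, two differentiations at $t=0$ give $\sum_{e,r}\alpha_e\int\theta^2\,dm_{e,r}=0$. So $\theta=0$ almost everywhere.
\end{proof}

\subsection{Finding the M\"obius state}

\begin{proof}[Proof of Theorem~\ref{main1}]
Suppose that $T$ enters a M\"obius state, with map $M$, after reading a prefix $U$ and emitting $V$. Then $T(x)=VMU^{-1}(x)$, which is CF-normal by Vandehey's theorem.

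Conversely, suppose that $T(x)$ is CF-normal. By Proposition~\ref{heights} there is a linear phase $e=(q,s)\in C$. Consider the event $\{e_0=e,\ a_0=2P\}$. On it, $W_0$ ends with its core, which is a power of a letter $X$. Put $q'=\delta(q,s^{2P})$. The remaining input is $w'=\bar s^{\,a_1}s^{a_2}\cdots$, and the remaining output is $T_{q'}(w')$.

Let $I$ be the output run containing the core. Cut it at the end of $W_0$, and accordingly write $h(I)=h^-+h^+$. The term $h^-$ is the number of letters of $I$ before the cut plus $[0;b_{-1},b_{-2},\dots]$. It depends only on the past. The term $h^+$ is the number of letters of $I$ after the cut plus $[0;b_1,b_2,\dots]$. It equals $\val T_{q'}(w')$ if $X=R$, and $1/\val T_{q'}(w')$ if $X=L$, so it depends only on $u_0$. Proposition~\ref{heights} says that
\[
h^+-\alpha_eu_0=\alpha_e(2P+y_0)-h^-
\]
almost everywhere with respect to the product measure $m_{e,2P}$. Both sides must therefore equal a constant $\kappa$. Thus $h^+=\alpha_eu_0+\kappa$ for Lebesgue almost every $u_0\in(0,1)$.

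Write $w'=\bar sw$ and $p=\delta(q',\bar s)$. Then $u_0$ equals $L(\val w)$ if $\bar s=L$, and $1/R(\val w)$ if $\bar s=R$. In either case $u_0$ is a M\"obius function of $\val w$ which maps $(0,\infty)$ onto $(0,1)$. Also $T_{q'}(w')=\out(q',\bar s)\,T_p(w)$. Since $\alpha_e\ne0$, we conclude that $\val T_p(w)=M(\val w)$ for almost every $w$, with a fixed $M\in\PGL_2(\mathbb R)$. By Proposition~\ref{ae}, the state $p$ is M\"obius.

Finally, the event $\{e_0=e,\ a_0=2P\}$ has positive probability, so it occurs while $x$ is read. One letter later, $T$ is in the state $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Recall that successors of M\"obius states are M\"obius. Suppose that a M\"obius state can be reached from every reachable state. By concatenation, a single word $U$ leads from all reachable states to M\"obius states. It occurs in the $LR$-expansion of every CF-normal number. (Apply normality to the run lengths of a word containing both $U$ and the word obtained from $U$ by exchanging the letters.) So $T$ preserves CF-normality.

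Suppose instead that some input $U$ leads to a state from which no M\"obius state can be reached. There are CF-normal numbers whose expansions begin with $U$, and by Theorem~\ref{main1} their images are not CF-normal. The statement about destruction follows from Theorem~\ref{main1} in the same way. In a strongly connected transducer, either all states are M\"obius or none is.
\end{proof}

\section{Examples}

The first example shows that the scaling factors in Proposition~\ref{heights} need not equal $1$.

\begin{example}
Let $A(t)=2t$ and $B(t)=t/2$. The identities
\begin{align*}
AR&=RRA,& ALL&=LA,& ALR&=RLB,\\
BL&=LLB,& BRR&=RB,& BRL&=LRA
\end{align*}
define Raney's transducer for multiplication by $2$, with the four states $A,AL,B,BR$. All of them are M\"obius, and $\alpha_e$ takes the values $2$ and $\frac12$.
\end{example}

Each of the three obstructions in Section~\ref{sec:T} occurs.

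\begin{example}
The transducer which changes every second letter of the $LR$-expansion turns a long run into a string of digits $1$. It has mixed phases, and is excluded by Lemma~\ref{nomixed}. The transducer with output digits $a_1+a_2,\ a_3+a_4,\dots$ has no mixed phases, but it merges cores, and is excluded by Lemma~\ref{nomerge}. The transducer with output digits $a_1,a_3,a_5,\dots$ passes both tests, and single digits even have the correct frequencies in its output~\cite{HV}. Here $\alpha_e=1$ for the linear phases, and
\[
\theta=[0;a_2,a_4,\dots]+[0;a_{-2},a_{-4},\dots]-u_0-y_0
\]
is not almost everywhere zero. It is excluded by Proposition~\ref{heights}.
\end{example}

Without strong connectivity, the behavior can depend on the input.

\begin{example}
Let $T$ read the first letter and then act on the rest of the word as one of two transducers, according to that letter. If these are the identity and multiplication by $2$, then $T$ preserves CF-normality without being a single M\"obius map. If they are the identity and the selection of every second digit, then $T$ neither preserves nor destroys CF-normality.
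\end{example}

The main theorem of~\cite{AD} applies to every measure with completely positive entropy that is not i.i.d. Theorem~\ref{main2} does not hold in that generality. The following example is in the spirit of the compatible selections of Carton~\cite{Ca}.

\begin{example}\label{markov}
Let $\mu$ be a stationary Markov measure on $\{0,1\}^\N$ which has positive transition probabilities and is not i.i.d. Select position $n$ when the number of zeros among the first $n-1$ symbols is even. At each selected position $n>1$, the previously selected symbol equals the symbol at position $n-1$. Let the input be generic for $\mu$. The proof of Lemma~\ref{auto} applies to $\mu$. So in every quasi-generated joining, selection has positive probability and the selected symbols form a stationary Markov chain with the original transition probabilities. Hence the selected sequence is generic for $\mu$, although the set of selected positions is not superficial.
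\end{example}

\section{Open questions}

Theorem~\ref{main1} concerns deterministic machines which read the $LR$-expansion once. It does not cover operations such as exchanging neighboring digits.

\begin{que}
Does the dichotomy of Theorem~\ref{main1} hold for two-way transducers, or for the unambiguous transducers considered in~\cite{Ca2}?
\end{que}

In Section~\ref{sec:T} we used the fact that the output depends on a large digit in the affine manner described by~\eqref{pump}.

\begin{que}
Suppose that a machine with finitely many states reads whole digits and emits blocks of digits according to an arbitrary function of its state and the current digit. Which such machines preserve CF-normality?
\end{que}

Finally, the proof of Proposition~\ref{select} used the finiteness of the family $(D_e)$.

\begin{que}
Does Theorem~\ref{main3} remain true if, at each step, the set of digits to be accepted is an arbitrary subset of $\N$ chosen as a function of the preceding digits?
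\end{que}

\end{document}
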